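\documentclass[a4paper, 11pt, leqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Known}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{step}{Step}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cfr}{C^{\mathrm{fr}}}
\newcommand{\Cref}{C^{\mathrm{ref}}}
\newcommand{\Rect}{\mathrm{Rect}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Nm}{\mathrm{Nm}}

\begin{document}
\title{Stable free lattices over a complete local UFD and residual multiplicities}
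\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a complete Noetherian local UFD. Yan showed that the homothety classes of stable free lattices in an irreducible two-dimensional representation over $\mathrm{Frac}(R)$ form a rectangle when the residual representation is a sum of two distinct characters. We treat every dimension and allow repeated constituents. In the multiplicity free case, all stable reflexive lattices are free and their graph is a product of polytropes. If a constituent is repeated and $\dim R\geq 2$, the isomorphism classes of the stable reflexive lattices can be prescribed independently at all vertices of any rectangle. As an application, we classify the finite graphs of stable free lattices of two-dimensional representations. They are the rectangles if $R$ is regular of dimension two, and the induced subgraphs of hypercubes for every other $R$ of dimension at least two.
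\end{abstract}

\tableofcontents

\section{Introduction}

Consider an irreducible two-dimensional representation over a discretely valued field which has a stable lattice. The homothety classes of its stable lattices form a subtree of the Bruhat--Tits tree \cite{Se}. This subtree is a segment when the residual representation is a sum of two distinct characters. With applications to Hida families in view, Yan extended this fact to coefficient rings of higher dimension.

\begin{Known}[{\cite[Theorem 1.1]{Y}}]
Let $R$ be a complete Noetherian local UFD of residue characteristic different from two. Let $\rho$ be an irreducible two-dimensional representation over $\mathrm{Frac}(R)$ which has a stable free lattice and is residually a sum of two distinct characters. Then the graph of homothety classes of stable free lattices is a rectangle. Its side lengths are the non-zero valuations of the ideal of reducibility at the height-one primes.
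\end{Known}

Over a discrete valuation ring, both the restriction on the dimension and the residual hypothesis have been relaxed. For multiplicity free representations of any dimension, see Plesken \cite{Pl} and Bella\"iche--Graftieaux \cite{BG}. The stable lattices are then the integer points of a polytrope, in the language of \cite{EHNSS}. In dimension two with equal residual characters, Bella\"iche--Chenevier \cite{BC14} showed that the subtree is a band, and Ophir--Weiss \cite{OW} expressed its shape by pseudocharacter invariants. In those works every lattice is free. Over a ring of higher dimension one also has to decide which of the stable reflexive lattices are free. In this paper, we show that the answer is ``all of them'' in the multiplicity free case, and that otherwise any pattern can occur on any rectangle.

We now fix the setting. Throughout, $R$ is a complete Noetherian local UFD which is not a field. Its maximal ideal is $\m$, its residue field $k$ has arbitrary characteristic, and its field of fractions is $K$. We write $\PP$ for the set of height-one primes of $R$. Let $\rho\colon G\to\mathrm{Aut}_K(V)$ be a representation of a group $G$ of dimension $n\geq 2$. A lattice is a finitely generated $R$-submodule which spans $V$. We use the following conditions.
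\begin{list}{}{}
\item[(Lat)] There is a $G$-stable lattice in $V$.
\item[(Res $\sigma$)] We have $\det(X-\rho(x))\equiv\det(X-\sigma(x)) \pmod{\m}$ for all $x\in R[G]$.
\end{list}
Here, and in the whole paper,
\[
\sigma=\sigma_1^{\oplus m_1}\oplus\cdots\oplus\sigma_s^{\oplus m_s}\qquad(m_a\geq 1),
\]
where the $\sigma_a$ are pairwise non-isomorphic absolutely irreducible representations over $k$, of dimensions $d_a$. Under (Lat), the characteristic polynomials in (Res $\sigma$) have coefficients in $R$. We call $\sigma$ \emph{multiplicity free} if every $m_a$ is equal to one.

The graph $\Cref(\rho)$ is defined as follows.
\begin{list}{}{}
\item[(vert)] The vertices are the homothety classes of stable reflexive lattices.
\item[(edge)] Two distinct classes are adjacent if they have representatives $T,T'$ with $\p T'\subset T\subset T'$ for some $\p\in\PP$.
\end{list}
Let $\Cfr(\rho)$ be the subgraph induced on the classes of free lattices. For $n=2$ these are the graphs of \cite{Y}.

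Products of graphs are Cartesian products. For $r\geq0$ and positive integers $\ell=(\ell_1,\dots,\ell_r)$, the \emph{rectangle} $\Rect(\ell)$ is the product of the segments $\{0,1,\dots,\ell_i\}$. It is a point if $r=0$, and it is a \emph{hypercube} if all $\ell_i=1$. Two distinct elements of $\ZZ^s/\ZZ(1,\dots,1)$ are called adjacent if their difference has a representative in $\{0,1\}^s$.

Our first result extends Yan's theorem to all dimensions and all residue characteristics.

\begin{thm}\label{A}
Let $\rho$ be irreducible and satisfy (Lat) and (Res $\sigma$), with $\sigma$ multiplicity free. Then every stable reflexive lattice is free. Moreover, for the non-zero fractional ideals $A_{ab}$ $(1\leq a,b\leq s)$ defined in \S 3, we have
\[
\Cfr(\rho)\cong\prod_{\p\in\PP}Q_\p,\qquad
Q_\p=\bigl\{z\in\ZZ^s/\ZZ(1,\dots,1)\ \big|\ z_a-z_b\leq\ord_\p A_{ab}\text{ for all }a,b\bigr\}.
\]
Each $Q_\p$ is finite, and almost all of them are points. If $s=2$, then $Q_\p$ is a segment of length $\ord_\p(A_{12}A_{21})$.
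\end{thm}

The proof is a short application of the generalized matrix algebras of Bella\"iche--Chenevier \cite[\S 1.4]{BC09}. The existence of one stable free lattice in this situation goes back to \cite[\S 1.6]{BC09}.

Now let $\sigma$ be arbitrary. By Lemma \ref{idem} below, every stable reflexive lattice is isomorphic as an $R$-module to $\bigoplus_a N_a^{\oplus d_a}$, with $N_a$ reflexive of rank $m_a$. Our main theorem says that, once a constituent is repeated, this is the only constraint on the lattices at the vertices of a rectangle.

\begin{thm}\label{B}
Suppose $\dim R\geq2$. Let $\sigma$ be a representation of a group $G_0$ as above, with $m_a\geq 2$ for some $a$. Let $\Rect(\ell)$ be any rectangle. For each vertex $j$ and each $a$, let $N_{a,j}$ be any finitely generated reflexive $R$-module of rank $m_a$. Then there exist a free group $G$ with a surjection onto $G_0$, an absolutely irreducible representation $\rho$ of $G$ satisfying (Lat) and (Res $\sigma$), and an isomorphism of graphs
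\[
\Cref(\rho)\cong\Rect(\ell)
\]
under which the lattices at the vertex $j$ are isomorphic to $\bigoplus_a N_{a,j}^{\oplus d_a}$. If $G_0$ is finitely generated, then so is $G$.
\end{thm}

Theorem \ref{A} is proved in \S 3 and Theorem \ref{B} in \S 4. Together they show exactly when the residual hypothesis can be dropped.

\begin{cor}\label{C}
Fix $R$ and a representation $\sigma$ of $G_0$ as above. Let $\rho$ run through the absolutely irreducible representations satisfying (Lat) and (Res $\sigma$) of all groups with a surjection onto $G_0$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Either $\sigma$ is multiplicity free, or $R$ is regular of dimension at most two.
\item[(ii)] For every $\rho$, all stable reflexive lattices are free.
\item[(iii)] Every $\rho$ has a stable free lattice.
\item[(iv)] The graph $\Cfr(\rho)$ is connected whenever it is non-empty.
\end{enumerate}
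If they fail, then for every set $\Sigma$ of vertices of any rectangle $\Rect(\ell)$, there exist such a $\rho$ and an isomorphism $\Cref(\rho)\cong\Rect(\ell)$ which carries $\Cfr(\rho)$ onto $\Sigma$.
\end{cor}

In dimension two we obtain a classification with no residual hypothesis. For $\p\in\PP$ and $l,t\geq 0$, the \emph{band} $B_\p(l,t)$ consists of the vertices of the Bruhat--Tits tree of $R_\p$ at distance at most $t$ from a segment of length $l$.

\begin{thm}\label{D}
Suppose $\dim R\geq 2$, and let $\rho$ run through the two-dimensional representations satisfying (Lat).
\begin{enumerate}
\item[(1)] If $\rho$ is absolutely irreducible, then $\Cref(\rho)\cong\prod_\p B_\p(l_\p,t_\p)$ with $l_\p=t_\p=0$ for almost all $\p$. Every such product occurs.
\item[(2)] If $\Cref(\rho)$ is finite, it is a rectangle.
\item[(3)] If $R$ is regular of dimension two, then $\Cfr(\rho)=\Cref(\rho)$, and the finite graphs which occur as $\Cfr(\rho)$ are exactly the rectangles.
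\item[(4)] For every other $R$, the finite graphs which occur as $\Cfr(\rho)$ are exactly the induced subgraphs of hypercubes.
\end{enumerate}
In (3) and (4), each of these graphs occurs for an absolutely irreducible $\rho$ with $\sigma=\mathbf 1\oplus\mathbf 1$.
\end{thm}

For instance, over $\ZZ_p[[X,Y]]$ every finite forest, every even cycle and the empty graph occur as $\Cfr(\rho)$. For odd $p$, they occur for continuous Galois representations (Remark \ref{galois}).

\begin{rem}
Part (1) of Theorem \ref{D} is a global form of the result of \cite{BC14}; the main new content is Theorem \ref{B} and its consequences. We do not classify the infinite graphs $\Cfr(\rho)$ over the rings in (4). For $n\geq3$ we do not determine the complete list of finite graphs, although Corollary \ref{C} shows that over these rings it contains all induced subgraphs of hypercubes.
\end{rem}

\begin{notation}
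We write $\kappa(\q)$ for the residue field of $R_\q$, so that $\kappa(0)=K$, and $M^*$ for $\Hom_R(M,R)$. For a non-zero fractional ideal $I$, we write $\ord_\p I$ for the least valuation of its elements. We put $A=\rho(R[G])\subset\End_K(V)$. Under (Lat), this is a finite $R$-algebra.
\end{notation}

\section{Preliminaries on reflexive lattices}

We use the following standard facts \cite[Chap.~VII, \S 4]{Bo}. Two lattices in $V$ have the same localization at almost all $\p\in\PP$. The double dual of a lattice $T$ is $\bigcap_\p T_\p$. A family of $R_\p$-lattices which agrees with a given lattice at almost all $\p$ is the family of localizations of a unique reflexive lattice. Reflexive modules of rank one are free, since $R$ is a UFD. If $R$ is regular of dimension at most two, all finitely generated reflexive modules are free.

If $x_1,\dots,x_u\in\End_K(V)$ preserve a lattice, then
\begin{equation}\label{poly}
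\det\Bigl(X-\sum_i t_ix_i\Bigr)\in R[X,t_1,\dots,t_u].
\end{equation}
Indeed, the lattice becomes free over each $R_\p$, and $R=\bigcap_\p R_\p$.

Let $C_\p(\rho)$ be the graph of homothety classes of stable $R_\p$-lattices. Two distinct classes are adjacent if they have representatives with $\p L'\subset L\subset L'$. The next lemma is the gluing argument of \cite[\S 3]{Y} in general form.

\begin{lem}\label{glue}
Let $T$ be a stable lattice. Localization identifies $\Cref(\rho)$ with the subgraph of $\prod_\p C_\p(\rho)$ formed by the families which are equal to $[T_\p]$ for almost all $\p$. The graphs $C_\p(\rho)$ and $\Cref(\rho)$ are connected. If $\rho$ is absolutely irreducible, each $C_\p(\rho)$ has finite diameter, and almost all of them are points.
\end{lem}

\begin{proof}
A reflexive lattice is stable if and only if its localizations are stable, so the map is onto. Suppose that $T',T''$ are reflexive and $T''_\p=\p^{c_\p}T'_\p$ for all $\p$. Almost all $c_\p$ vanish, and $T''=xT'$ for a generator $x$ of $\prod\p^{c_\p}$. Thus the map is injective. The relation $\p T'\subset T''\subset T'$ holds if and only if it holds at $\p$ and the two lattices agree at all other primes. After rescaling as above, this identifies the edges.

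If $L'\subset L$ are stable $R_\p$-lattices, the stable lattices $L'+\p^cL$ $(c\geq0)$ connect $[L]$ to $[L']$. This proves connectedness. If $\rho$ is absolutely irreducible, then $A$ is a lattice in $\End_K(V)$ by Burnside's theorem. Hence $A_\p\supset\p^{c_\p}\End(T_\p)$, with almost all $c_\p$ equal to zero. A stable lattice $L\subset T_\p$ which is not contained in $\p T_\p$ then contains $\p^{c_\p}T_\p$. So its distance from $[T_\p]$ is at most $c_\p$.
\end{proof}

\begin{lem}[{cf.\ \cite[\S 1.4]{BC09}}]\label{idem}
Assume (Lat) and (Res $\sigma$). There are elements $\varepsilon^a_{ij}\in A$ $(1\leq a\leq s,\ 1\leq i,j\leq d_a)$ such that
\[
\varepsilon^a_{ij}\varepsilon^b_{i'j'}=\delta_{ab}\delta_{ji'}\varepsilon^a_{ij'},\qquad \sum_{a,i}\varepsilon^a_{ii}=1,\qquad \dim_K\varepsilon^a_{11}V=m_a.
\]
For every stable reflexive lattice $T$, the module $\varepsilon^a_{11}T$ is reflexive of rank $m_a$, and
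\[
T=\bigoplus_{a,i}\varepsilon^a_{i1}T\cong\bigoplus_a(\varepsilon^a_{11}T)^{\oplus d_a}.
\]
\end{lem}

\begin{proof}
The map $R[G]\to\prod_aM_{d_a}(k)$ given by the $\sigma_a$ is surjective. If $\rho(x)=0$, then $\sigma(xy)$ is nilpotent for every $y\in R[G]$ by (Res $\sigma$), and hence $\sigma(x)=0$. So the map factors through $A$.

An element $x$ of the kernel in $A$ has characteristic polynomial $X^n$ modulo $\m$. By the Cayley--Hamilton theorem, $x^n\in\m A$. Thus the kernel is nilpotent modulo $\m A$. As $A$ is finite over the complete ring $R$, the matrix units of $\prod_aM_{d_a}(k)$ lift to a system $\varepsilon^a_{ij}$ with the first two properties. The characteristic polynomial of the idempotent $\varepsilon^a_{11}$ reduces to $(X-1)^{m_a}X^{n-m_a}$, which gives its rank. The last assertion follows because a direct summand of a reflexive module is reflexive.
\end{proof}

\section{Proof of Theorem \ref{A}}

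Suppose that $\sigma$ is multiplicity free. Choose a basis vector $v_a$ of each line $\varepsilon^a_{11}V$, and define finitely generated $R$-modules $A_{ab}\subset K$ by
\[
\varepsilon^a_{11}A\,\varepsilon^b_{11}\,v_b=A_{ab}\,v_a.
\]
Since $\rho$ is irreducible, $Av_b$ spans $V$. Hence every $A_{ab}$ is non-zero.

\begin{proof}[Proof of Theorem \ref{A}]
For $x\in(K^\times)^s$, consider the free lattice
\[
T(x)=\bigoplus_{a,i}R\,x_a\,\varepsilon^a_{i1}v_a.
\]
If $T$ is a stable reflexive lattice, then $\varepsilon^a_{11}T$ is reflexive of rank one, so it equals $Rx_av_a$ for some $x_a$. By Lemma \ref{idem}, $T=T(x)$. In particular $T$ is free.

The algebra $A$ is the direct sum of the modules $\varepsilon^a_{i1}A\,\varepsilon^b_{1j}$. Therefore $T(x)$ is stable if and only if $A_{ab}x_b\subset Rx_a$ for all $a,b$. This means
\[
\ord_\p x_a-\ord_\p x_b\leq\ord_\p A_{ab}\qquad\text{for all }a,b\text{ and }\p.
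\]
Moreover, $T(x)\subset T(x')$ if and only if $x'_a$ divides $x_a$ for all $a$. Since $K^\times/R^\times=\bigoplus_\p\ZZ$, the map $[T(x)]\mapsto\bigl((\ord_\p x_a)_a\bigr)_\p$ is the required isomorphism of graphs. Finally, on $Q_\p$ we have
\[
-\ord_\p A_{ba}\leq z_a-z_b\leq\ord_\p A_{ab}.
\]
Both bounds vanish for almost all $\p$, and the remaining assertions follow.
\end{proof}

\begin{rem}
Let $n=s=2$. Then $J=A_{12}A_{21}$ is the ideal of reducibility, and the upper left matrix entry of $\rho$ defines a character $\vartheta$ modulo $J$. For stable lattices $T(x,1)\subset T(x',1)$, we have $J\subset(x/x')R$, and the quotient is $R/(x/x')$ with $G$ acting through $\vartheta$. This is the description in \cite[Theorem 1.1]{Y}. The hypotheses made there imply (Res $\sigma$), because $2\det y=(\mathrm{tr}\,y)^2-\mathrm{tr}(y^2)$ for a matrix $y$ of size two.
\end{rem}

\section{Proof of Theorem \ref{B}}

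In this section we assume $\dim R\geq2$. We call an ideal \emph{large} if it is contained in no height-one prime. The ideal $\m$ is large, and so is every finite product of large ideals.

The plan is to build the rectangle one direction at a time. We realize its parallel faces separately, and then join consecutive faces by linear maps whose determinants all equal one prime element. We will show that the available determinants contain a large ideal, and that every large ideal contains a prime element.

\subsection{Prime elements in large ideals}

\begin{lem}\label{prime}
Every large ideal $I$ of $R$ contains a prime element.
\end{lem}

\begin{proof}
Replacing $I$ by $\m I$, we may assume $I\subset\m$. Then $\dim R/I\leq\dim R-2$. Lift a system of parameters of $R/I$ to $R$. The quotient of $R$ by these elements has dimension at least two, so they lie in a prime $\q$ with $\dim R/\q=2$. Put $D=R/\q$. Then $ID\supset\m_D^e$ for some $e\geq1$. It suffices to find an irreducible element of $D$ in $\m_D^e$, because any lift of it to $I$ is irreducible in $R$, hence prime.

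By Cohen's structure theorem \cite[Theorem 29.4]{Ma}, $D$ is finite over a regular local subring $S$ of dimension two. Let $\delta=[\mathrm{Frac}\,D:\mathrm{Frac}\,S]$ and let $\Nm\colon D\to S$ be the norm. An element $x$ divides $\Nm(x)$ in $D$, so the norm of a non-unit is a non-unit. Let $\nu$ be the $\m_S$-adic valuation, and let $\nu_1,\dots,\nu_w$ be its extensions to $\mathrm{Frac}\,D$. They are real-valued and non-negative on $D$, and
\begin{equation}\label{norm}
\nu(\Nm(x))\leq\delta\max_i\nu_i(x).
\end{equation}
Chevalley's lemma \cite[Lemma 7]{Ch} says that, in a complete Noetherian local ring, a decreasing sequence of ideals with zero intersection is eventually contained in any given power of the maximal ideal. Hence there is an integer $t\geq1$ such that
\begin{equation}\label{chev}
\{x\in D\mid \nu_i(x)\geq t\}\subset\m_D^e\qquad(1\leq i\leq w).
\end{equation}

Write $\m_S=(a,b)$, and put $u=\delta t$ and $f=a^u-b^{u+1}$. We claim that $f$ is prime in $S$. Let $f'$ be a prime factor of $f$. The function $o(y)=\mathrm{length}\,S/(f',y)$ is additive on the non-zero elements of $S/(f')$, and $a,b$ are such elements. From $u\,o(a)=(u+1)\,o(b)$ we see that $o(b)$ is a positive multiple of $u$. The sum of the numbers $o(b)$ over all prime factors $f'$, counted with multiplicity, is $\mathrm{length}\,S/(f,b)=u$. This proves the claim.

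Let $x$ be an irreducible factor of $f$ in $D$. Then $\Nm(x)$ is a non-unit which divides $f^\delta$, so $f$ divides $\Nm(x)$. Thus $\nu(\Nm(x))\geq\delta t$. By \eqref{norm} and \eqref{chev}, we have $x\in\m_D^e$.
\end{proof}

\subsection{Homomorphisms with prescribed determinant}

Let $\p_1,\dots,\p_r\in\PP$ be distinct. For $j\in\Rect(\ell)$, put $j(\p)=j_i$ if $\p=\p_i$, and $j(\p)=0$ for all other $\p\in\PP$.

\begin{dfn}
Let $W$ be a $K$-vector space of dimension $m\geq2$. A \emph{box} of type $(\p_1,\dots,\p_r;\ell)$ in $W$ is a family $M=(M_j)_{j\in\Rect(\ell)}$ of reflexive lattices with the following property. For each $\p\in\PP$ there is a basis $v_1,\dots,v_m$ of $W$, said to be \emph{adapted at $\p$}, such that
\[
(M_j)_\p=R_\p v_1\oplus\cdots\oplus R_\p v_{m-1}\oplus\p^{j(\p)}R_\p v_m\qquad\text{for all }j.
\]
\end{dfn}

In particular $M_\ell\subset M_j\subset M_0$. For $r=0$, a box is a single reflexive lattice.

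Let $M$ and $M'$ be boxes of the same type in spaces $W$ and $W'$ of dimension $m$. Put
\[
H=H(M,M')=\{g\in\Hom_K(W,W')\mid gM_j\subset M'_j\text{ for all }j\}.
\]
This is a finitely generated $R$-module. In bases adapted at $\p$, we have
\begin{equation}\label{Hp}
H_\p=\{g\in M_m(R_\p)\mid g_{m1},\dots,g_{m,m-1}\in\p^{\ell(\p)}R_\p\}.
\end{equation}
Fix generators of the free rank-one modules $(\bigwedge^mM_0)^{**}$ and $(\bigwedge^mM'_0)^{**}$. They define $\det g$ for $g\in\Hom_K(W,W')$. For each $\p$, it agrees with the determinant in adapted bases up to a fixed unit of $R_\p$. As in \eqref{poly}, it follows that $\det(g+\sum t_ih_i)\in R[t_1,t_2,\dots]$ for $g,h_i\in H$.

Let $D_g(h)$ be the coefficient of $t$ in $\det(g+th)$. It is linear in $h$, and we consider the ideal
\[
J(g)=D_g(H)\subset R.
\]
We first look for a singular $g$ such that $J(g)$ is large. For this we need a variant of the lemma behind Bourbaki sequences \cite[Chap.~VII, \S 4, no.~9]{Bo}.

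\begin{lem}\label{basic}
Let $L'\subset L$ be lattices in $W$. Suppose that, for every $\p\in\PP$, the image of $L'$ spans a subspace of dimension at least $m-1$ in $L\otimes\kappa(\p)$. Let $U\subset W$ be a line. Then there exist $w_1,\dots,w_{m-1}\in L'$ which are linearly independent in $W/U$ and in every $L\otimes\kappa(\p)$.
\end{lem}

\begin{proof}
We start with an observation. Consider finitely many $R$-linear maps $\varphi_i$ from $L'$ to vector spaces over $\kappa(\q_i)$, where $\q_i\in\PP\cup\{0\}$.
\begin{list}{}{}
\item[$(*)$] If $x,y\in L'$ and no $\varphi_i$ kills both, then there is $c\in R$ with $\varphi_i(x+cy)\neq0$ for all $i$.
\end{list}
Indeed, for each $i$ at most one value of $c$ in $\kappa(\q_i)$ is excluded. Choose $z\in\m$ outside all the $\q_i$. The powers of $z$ are distinct in each $\kappa(\q_i)$, so a high power of $z$ will do. By induction, $(*)$ shows that finitely many non-zero maps $\varphi_i$ are simultaneously non-zero on some element.

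Suppose that $w_1,\dots,w_{b-1}$ have been chosen, where $1\leq b\leq m-1$. The natural maps
\[
\varphi_\p\colon L'\to (L\otimes\kappa(\p))/\langle w_1,\dots,w_{b-1}\rangle,\qquad
\varphi_0\colon L'\to W/\langle U,w_1,\dots,w_{b-1}\rangle
\]
are all non-zero. Choose $x$ with $\varphi_0(x)\neq0$. Vectors which are independent in $W$ remain independent in $L\otimes\kappa(\p)$ for almost all $\p$. So $\varphi_\p(x)=0$ for only finitely many $\p$. Choose $y\in L'$ such that $\varphi_\p(y)\neq0$ for these $\p$ and such that $w_1,\dots,w_{b-1},x,y$ are independent in $W$.

Let $Z$ be the finite set of $\p$ for which these $b+1$ vectors are dependent in $L\otimes\kappa(\p)$. By $(*)$, some $w_b=x+cy$ satisfies $\varphi_\q(w_b)\neq0$ for all $\q\in Z\cup\{0\}$. For $\p\notin Z$, we have $\varphi_\p(w_b)\neq0$ automatically.
\end{proof}

\begin{lem}\label{base}
For every line $U\subset W'$, there is $g\in H$ of rank $m-1$ such that $U\not\subset g(W)$ and $J(g)$ is large.
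\end{lem}

\begin{proof}
Apply Lemma \ref{basic} to $M'_\ell\subset M'_0$ and $U$ to obtain $w_1,\dots,w_{m-1}\in M'_\ell$. Apply it also to $M_0^*\subset M_\ell^*$, with any line, to obtain $\lambda_1,\dots,\lambda_{m-1}\in M_0^*$. Put
\[
g(x)=\sum_{b=1}^{m-1}\lambda_b(x)w_b.
\]
Then $gM_0\subset M'_\ell$, so $g\in H$. It has rank $m-1$, and its image does not contain $U$. We check that $J(g)_\p=R_\p$ for every $\p$, using adapted bases $(v_c)$ of $W$ and $(v'_c)$ of $W'$.

If $\p$ is none of the $\p_i$, then $g$ has rank $m-1$ modulo $\p$, so one of its cofactors is a unit. Up to a unit, this cofactor is the value of $D_g$ on a matrix unit, which lies in $H_\p$ by \eqref{Hp}.

Let $\p=\p_i$. Modulo $\p$, the vectors $w_b$ lie in the span of $v'_1,\dots,v'_{m-1}$, and therefore form a basis of it. Each $\lambda_b$ maps $\p^{\ell_i}v_m$ into $\p R_\p$. So the independence of the $\lambda_b$ in $M_\ell^*\otimes\kappa(\p)$ means that the matrix $(\lambda_b(v_c))_{b,c<m}$ is invertible modulo $\p$. Hence the upper left minor of $g$ of size $m-1$ is a unit. Up to a unit it equals $D_g(E_{mm})$, and the matrix unit $E_{mm}$ lies in $H_\p$ by \eqref{Hp}.
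\end{proof}

The next lemma is a case of Tougeron's implicit function theorem \cite{To}. We recall the argument.

\begin{lem}\label{hensel}
Let $g\in H$ satisfy $\det g=0$, and let $e\geq1$. For every $f\in\m^eJ(g)^2$, there exists $\tilde g\in g+\m^eH$ with $\det\tilde g=f$.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_u$ generate $H$, and put $b_i=D_g(h_i)$. These elements generate $J(g)$. The polynomial $\det(g+\sum t_ih_i)$ is $\sum b_it_i$ plus terms of degree at least two. Substituting $t_i=\sum_cb_cy_{ic}$, we can write it as
\[
\sum_{i,c}b_ib_c\bigl(y_{ic}+\Phi_{ic}(y)\bigr),
\]
where the $\Phi_{ic}\in R[y]$ have no terms of degree less than two. Write $f=\sum b_ib_cf_{ic}$ with $f_{ic}\in\m^e$. The map $y\mapsto(f_{ic}-\Phi_{ic}(y))_{i,c}$ is an $\m$-adic contraction of $(\m^e)^{\oplus u^2}$. Since $R$ is complete, it has a fixed point, and this gives $\tilde g$.
\end{proof}

\subsection{Boxes with prescribed vertices}

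For the induction, it is essential to treat several families at once with the same primes.

\begin{prp}\label{boxes}
Let $\alpha$ run through a finite set. For each $\alpha$, let $(N_{\alpha,j})_{j\in\Rect(\ell)}$ be a family of finitely generated reflexive modules of rank $m_\alpha\geq2$. Then there exist distinct $\p_1,\dots,\p_r\in\PP$ and boxes $M^\alpha$ of type $(\p_1,\dots,\p_r;\ell)$ such that $M^\alpha_j\cong N_{\alpha,j}$ for all $\alpha$ and $j$.
\end{prp}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $l=\ell_r$ and $\ell'=(\ell_1,\dots,\ell_{r-1})$. Write the vertices of $\Rect(\ell)$ as $(j,c)$, with $j\in\Rect(\ell')$ and $0\leq c\leq l$. Apply the induction hypothesis to the families indexed by the pairs $(\alpha,c)$. We obtain primes $\p_1,\dots,\p_{r-1}$ and boxes $M^{\alpha,c}$ of type $(\p_1,\dots,\p_{r-1};\ell')$ in spaces $W^{\alpha,c}$, with $M^{\alpha,c}_j\cong N_{\alpha,(j,c)}$. Put $H^{\alpha,c}=H(M^{\alpha,c},M^{\alpha,c-1})$ for $1\leq c\leq l$.

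\begin{step}
We join the faces by singular maps. By Lemma \ref{base}, we can choose successively $g^\alpha_c\in H^{\alpha,c}$ of rank $m_\alpha-1$, such that $J(g^\alpha_c)$ is large and, for $c\geq 2$, the image of $g^\alpha_c$ does not contain the line $\ker g^\alpha_{c-1}$. Then the composite $\gamma^\alpha=g^\alpha_1\cdots g^\alpha_l$ has rank $m_\alpha-1$. So there are $m_\alpha-1$ vectors $x_b\in M_0^{\alpha,l}$ and $m_\alpha-1$ linear forms $\mu_b\in(M_0^{\alpha,0})^*$ such that
\[
\Delta^\alpha=\det\bigl(\mu_b(\gamma^\alpha x_{b'})\bigr)_{b,b'}
\]
is a non-zero element of $R$.
\end{step}

\begin{step}
We choose the new prime. By Krull's intersection theorem, there is $e\geq1$ such that $\m^e$ contains no $\Delta^\alpha$ and no generator of $\p_1,\dots,\p_{r-1}$. By Lemma \ref{prime}, there is a prime element
\[
\pi\in\m^e\prod_{\alpha,c}J(g^\alpha_c)^2.
\]
The ideal $\p_r=(\pi)$ differs from $\p_1,\dots,\p_{r-1}$. Lemma \ref{hensel} gives $\tilde g^\alpha_c\in g^\alpha_c+\m^eH^{\alpha,c}$ with $\det\tilde g^\alpha_c=\pi$.

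Put $\tilde\gamma^\alpha=\tilde g^\alpha_1\cdots\tilde g^\alpha_l$, and define $\tilde\Delta^\alpha$ from $\tilde\gamma^\alpha$ with the same $x_b$ and $\mu_b$. Then $\tilde\Delta^\alpha\equiv\Delta^\alpha\pmod{\m^e}$. Hence $\tilde\Delta^\alpha\notin\m^e$, and in particular $\tilde\Delta^\alpha\notin\p_r$. This shows that
\begin{equation}\label{rank}
\tilde\gamma^\alpha\colon M_0^{\alpha,l}\otimes\kappa(\p_r)\to M_0^{\alpha,0}\otimes\kappa(\p_r)\quad\text{has rank at least }m_\alpha-1.
\end{equation}
\end{step}

\begin{step}
We assemble the box. Define
\[
M^\alpha_{(j,c)}=\tilde g^\alpha_1\cdots\tilde g^\alpha_c\,M^{\alpha,c}_j\subset W^{\alpha,0}.
\]
This lattice is isomorphic to $N_{\alpha,(j,c)}$, since the maps are invertible over $K$. It remains to find adapted bases.

Let $\p\neq\p_r$. The map $\tilde g^\alpha_c$ sends $(M_j^{\alpha,c})_\p$ into $(M_j^{\alpha,c-1})_\p$. Its determinant with respect to bases of these two lattices is a unit, so it is onto. Hence $(M^\alpha_{(j,c)})_\p=(M_j^{\alpha,0})_\p$ for all $c$, and a basis adapted to $M^{\alpha,0}$ at $\p$ has the required property.

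Let $\p=\p_r$. The lattice $L_c=(M^\alpha_{(j,c)})_\p$ does not depend on $j$. We have $L_0\supset L_1\supset\cdots\supset L_l$, and each successive quotient has length one because $\det\tilde g^\alpha_c=\pi$. By \eqref{rank}, the quotient $L_0/L_l$ is cyclic. So $L_0$ has a basis $v_1,\dots,v_{m_\alpha}$ such that $v_1,\dots,v_{m_\alpha-1},\pi^lv_{m_\alpha}$ is a basis of $L_l$. A submodule of a cyclic torsion $R_\p$-module is determined by its length. Therefore $v_1,\dots,v_{m_\alpha-1},\pi^cv_{m_\alpha}$ is a basis of $L_c$ for every $c$.
\end{step}

Thus each $M^\alpha$ is a box of type $(\p_1,\dots,\p_r;\ell)$.
\end{proof}

\subsection{Construction of the representation}

\begin{proof}[Proof of Theorem \ref{B}]
For the indices $a$ with $m_a\geq2$, Proposition \ref{boxes} gives boxes $M^a$ of a common type in spaces $W_a$, with $M^a_j\cong N_{a,j}$. If $m_a=1$, then $N_{a,j}\cong R$, and we put $W_a=K$ and $M^a_j=R$. Define
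\[
V=\bigoplus_aW_a\otimes_KK^{d_a},\qquad T_j=\bigoplus_aM^a_j\otimes_RR^{d_a},\qquad E=\bigcap_j\End_R(T_j).
\]
The finite $R$-algebra $E$ contains $B=\prod_aM_{d_a}(R)$, acting on the second factors.

Fix $\p\in\PP$. Since some $m_a\geq2$, the adapted bases give non-zero free $R_\p$-modules $L',L''$ with $(T_j)_\p=L'\oplus\p^{j(\p)}L''$ for all $j$. Hence
\[
E_\p=\End(L')\oplus\End(L'')\oplus\Hom(L'',L')\oplus\p^{\ell(\p)}\Hom(L',L'').
\]
The lattices stable under $\End(L')\oplus\End(L'')$ are the lattices $\p^uL'\oplus\p^{u'}L''$. Such a lattice is stable under $E_\p$ if and only if $0\leq u'-u\leq\ell(\p)$. So the classes of $E_\p$-stable lattices form a segment of length $\ell(\p)$, and they are represented by the $(T_j)_\p$.

Choose generators $\gamma_i$ of $G_0$, and lifts $\beta_i\in B^\times$ of the elements $(\sigma_a(\gamma_i))_a$. Choose also generators $x_1,\dots,x_w$ of the $R$-module $\m E$. As $\m E$ lies in the Jacobson radical of $E$, each $1+x_c$ is a unit of $E$. Let $G$ be the free group on letters $y_i$ and $z_c$. Map it onto $G_0$ by $y_i\mapsto\gamma_i$ and $z_c\mapsto1$, and define
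\[
\rho(y_i)=\beta_i,\qquad\rho(z_c)=1+x_c.
\]
Then $\m E\subset A\subset E$. Since $\m R_\p=R_\p$, we have $A_\p=E_\p$ for every $\p\in\PP$, and $A$ spans $\End_K(V)$. Thus $\rho$ is absolutely irreducible and satisfies (Lat). By Lemma \ref{glue} and the preceding paragraph, $j\mapsto[T_j]$ is an isomorphism $\Rect(\ell)\cong\Cref(\rho)$.

Finally, let $\beta\colon G\to B^\times$ be given by $\beta(y_i)=\beta_i$ and $\beta(z_c)=1$. For $x\in R[G]$ we have $\rho(x)-\beta(x)\in\m E$. By \eqref{poly}, the characteristic polynomials of $\rho(x)$ and $\beta(x)$ on $V$ are congruent modulo $\m$. The latter reduces to $\prod_a\det(X-\sigma_a(x))^{m_a}$. This proves (Res $\sigma$).
\end{proof}

\section{Application to the graph of stable free lattices}

\subsection{The role of multiplicity freeness}

We need the following well-known fact.

\begin{lem}\label{nonfree}
Unless $R$ is regular of dimension at most two, it has a non-free reflexive module of rank two.
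\end{lem}

\begin{proof}
We have $\dim R\geq2$, and hence $\mathrm{depth}\,R\geq2$ by normality. If the depth is at least three, let $a,b,c$ be a regular sequence in $\m$. Then $R/(a,b,c)$ has projective dimension three.

If the depth is two, then $R$ is not regular. Let $a,b$ be a regular sequence in $\m$, and let $c$ represent a non-zero element of the socle of $R/(a,b)$. In the exact sequence
\[
0\to k\to R/(a,b)\to R/(a,b,c)\to0,
\]
the first term has infinite projective dimension and the second has finite projective dimension. So the third has infinite projective dimension.

In both cases the kernel of $(a,b,c)\colon R^3\to R$ is reflexive of rank two and is not free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Condition (i) implies (ii) by Theorem \ref{A} and the facts recalled in \S 2. Condition (ii) implies (iii) because the double dual of a stable lattice is stable. It implies (iv) by Lemma \ref{glue}.

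Suppose that (i) fails. Then $\dim R\geq2$ and, say, $m_1\geq2$. Let $N$ be the module of Lemma \ref{nonfree}. Given $\Sigma\subset\Rect(\ell)$, apply Theorem \ref{B} with $N_{1,j}=N\oplus R^{m_1-2}$ for $j\notin\Sigma$, and with all other $N_{a,j}$ free. A direct summand of a free module over $R$ is free, so the lattice at $j$ is free exactly when $j\in\Sigma$. This proves the last assertion. The choice $\Sigma=\emptyset$ contradicts (ii) and (iii). The choice $\Sigma=\{0,2\}\subset\Rect(2)$ contradicts (iv).
\end{proof}

\subsection{Two-dimensional representations}

\begin{proof}[Proof of Theorem \ref{D}]
Each $C_\p(\rho)$ is now a subtree of the Bruhat--Tits tree of $R_\p$. The field $\kappa(\p)$ is infinite, since $R/\p$ is a domain which is not a field.

(1) By Lemma \ref{glue}, it suffices to show that $C_\p(\rho)$ is a band. This is \cite[Theorem 21]{BC14} in the setting of that paper; we give a proof which applies to $R_\p$. Let $\pi$ generate $\p$. Suppose that
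\begin{equation}\label{scalar}
A\subset R_\p+\pi^t\End(L_0)
\end{equation}
for some $t\geq0$ and some $R_\p$-lattice $L_0$. Write each $g\in A$ as a scalar in $R_\p$ plus $\pi^tg'$, with $g'\in\End(L_0)$. Let $Y$ be the subtree of vertices which are stable under all the $g'$.

We claim that $C_\p(\rho)$ is the set of vertices within distance $t$ of $Y$. If $[L]$ is within distance $t$ of $[L']\in Y$, then $\pi^t\End(L')\subset\End(L)$, so $L$ is stable. Conversely, let $[L]$ be a stable vertex. We may write $L_0=\langle v_1,v_2\rangle$ and $L=\langle v_1,\pi^cv_2\rangle$ with $c\geq0$. The lower left entry of every $g$ is divisible by $\pi^c$. Hence every $g'$ preserves $\langle v_1,\pi^{\max(c-t,0)}v_2\rangle$. This proves the claim.

Since $C_\p(\rho)$ has finite diameter, we can choose $t$ and $L_0$ in \eqref{scalar} with $t$ maximal. Suppose that a vertex $[L']$ of $Y$ has three neighbours in $Y$. Then every $g'$ preserves three lines in $L'/\pi L'$, and so is scalar modulo $\pi$. This gives \eqref{scalar} with $t+1$ and $L'$, a contradiction. Therefore $Y$ is a segment.

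To realize given integers $l_\p$ and $t_\p$, let $E\subset M_2(R)$ be the ring of matrices whose lower left entry lies in $\prod\p^{l_\p}$. Let $f$ generate $\prod\p^{t_\p}$, and take $G=1+f\m E$ acting on $K^2$. Then $A_\p=R_\p+fE_\p$. The $E_\p$-stable vertices form a segment of length $l_\p$, so the claim gives $C_\p(\rho)=B_\p(l_\p,t_\p)$.

(2) If a vertex $[L]$ has three neighbours in $C_\p(\rho)$, then $G$ acts by scalars on $L/\p L$. In that case all of its infinitely many neighbours are stable. So if $\Cref(\rho)$ is finite, every $C_\p(\rho)$ is a segment, and almost all of them are points by Lemma \ref{glue}.

(3) All reflexive lattices are free, so a finite $\Cfr(\rho)$ is a rectangle by (2). Every rectangle occurs by Theorem \ref{B}, applied to the trivial group $G_0$ and $\sigma=\mathbf1\oplus\mathbf1$.

(4) By Lemma \ref{glue}, a finite $\Cfr(\rho)$ is an induced subgraph of a product of finitely many finite trees. A finite tree embeds isometrically in a hypercube: fix a root, and send each vertex to the set of edges on its path to the root. Hence $\Cfr(\rho)$ is an induced subgraph of a hypercube. Conversely, every induced subgraph of a hypercube occurs by Corollary \ref{C}, applied to $\sigma=\mathbf1\oplus\mathbf1$.
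\end{proof}

\begin{example}
The smallest disconnected graph can be written down explicitly. Let $R=\ZZ_p[[X,Y]]$ and
\[
g=\begin{pmatrix}p-XY&X^2\\-Y^2&p+XY\end{pmatrix},\qquad\det g=p^2.
\]
The lattices
\[
M_0=R^2,\qquad M_1=\{(a,b)\in R^2\mid Ya-Xb\in pR\},\qquad M_2=gR^2
\]
form a box of type $((p);2)$. The middle one is isomorphic to the module of relations among $X,Y,p$, so it is not free. Put $E=\bigcap_j\End(M_j)$, and let $\rho$ be the natural representation of $1+\m E$. As in \S 4.4, the graph $\Cref(\rho)$ is the segment through $[M_0],[M_1],[M_2]$. Thus $\Cfr(\rho)$ consists of two isolated vertices.
\end{example}

\begin{rem}\label{galois}
Suppose that $k$ is finite of odd characteristic $p$, and take $G_0$ trivial in Theorem \ref{B}. Then $\rho$ takes values in the pro-$p$ group $1+\m E$. It therefore extends continuously to a free pro-$p$ group of finite rank, and the algebra $A=R+\m E$ does not change.

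By a theorem of Shafarevich \cite[Chap.~VII, \S 5]{NSW}, the maximal pro-$p$ quotient of the absolute Galois group of the unramified extension of $\mathbb{Q}_p$ of degree $d$ is free of rank $d+1$. So all these examples are realized by continuous Galois representations of $p$-adic fields. If $p$ is regular, the maximal pro-$p$ extension of $\mathbb{Q}(\mu_{p^e})$ unramified outside $p$ has a free Galois group of rank $p^{e-1}(p-1)/2+1$ \cite{MN}. In that case they are also realized by Galois representations of number fields, unramified outside $p$.
\end{rem}

\end{document}
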